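\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\Ch}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Even and odd chambers of a free arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sommers and Tymoczko speculated that, for a free real arrangement, the polynomial counting chambers by their distance from a suitable base chamber factors according to the exponents. This is known to be false. We prove that the predicted identity does hold at $t=-1$, for every free arrangement and every base chamber: a free arrangement has as many even chambers as odd ones. No other root of the predicted product has this property.

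More generally, the coefficients of the predicted product bound the signed count of chambers attached to any subset of the hyperplanes. We also show that the signed count for an affine arrangement with free cone depends, up to sign, only on the directions of its hyperplanes and their multiplicities, and we express the signed count of a locally free arrangement as an Euler number.
\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a central arrangement in a real vector space of dimension $\ell$, and fix a chamber $B$. Let $l(C)$ be the number of hyperplanes separating a chamber $C$ from $B$, and put $P_\A(t)=\sum_C t^{l(C)}$. Sommers and Tymoczko \cite{ST} attached exponents $m_i$ to each ideal of positive roots. They conjectured that the corresponding arrangement is free with these exponents, and that
\begin{equation}\label{factor}
P_\A(t)=\prod_{i=1}^{\ell}(1+t+\dots+t^{m_i})
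\end{equation}
when $B$ contains the dominant chamber. Both conjectures are now theorems \cite{ABCHT, AHMMS}; see also \cite{Ro}.

Their paper ends by asking for a general principle behind the two statements: does every free arrangement have a chamber for which \eqref{factor} holds? Supersolvable arrangements do \cite{BEZ}. But an example of Terao reported in \cite{BEZ} does not, and neither do certain restrictions of the arrangement of type $E_8$ \cite{MR}. What remains in general is the case $t=1$, which follows from theorems of Terao and Zaslavsky.

In this paper we show that the case $t=-1$ remains as well (Theorem \ref{thm1}). The number $|P_\A(-1)|$ is called the odd-even invariant of $\A$, and it is the basic obstruction to a Hamiltonian cycle through the chambers \cite{KL}. Its vanishing is immediate for simplicial arrangements, for arrangements with an odd number of hyperplanes, and whenever \eqref{factor} holds. For free arrangements in general it appears to be new. It gives a necessary condition for freeness which can be read from the oriented matroid and which does not follow from the factorization of the characteristic polynomial.

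The cases $t=1$ and $t=-1$ are the two ends of a family of inequalities governed by the product in \eqref{factor} (Theorem \ref{thm2}). The proof is uniform and does not use addition and deletion. We choose one point in each chamber so that the chosen points form a complete intersection, and we observe that the sign of its Jacobian is the parity of the chamber. The same observation gives results for affine arrangements (Theorem \ref{thm3}) and locally free arrangements (Theorem \ref{thm4}).

The ingredients are classical. Critical points were put in correspondence with chambers by Varchenko \cite{V}, and their equations were written in terms of logarithmic derivations in \cite{CDFV}. The leading terms of our equations define the Solomon--Terao algebra \cite{SoT, AHMMS, AMMN}. Bounding a signed count by the Euler--Jacobi formula is the method of Petrovsky \cite{P}, developed by Arnold \cite{Ar} and Khovanskii \cite{Kh}.

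These results answer the questions of \cite{ST} only in part. We do not characterize the arrangements satisfying \eqref{factor}, and we do not construct the projective variety asked for there. Nor do we decide Terao's conjecture that freeness depends only on the intersection lattice. The last two sections contain examples marking the limits of the theorems, and some speculation.

\section{Notation}

Let $V$ be a real vector space of dimension $\ell$ with an inner product $\langle\ ,\ \rangle$ and orthonormal coordinates. Let $S=S(V^*)$ and $\eta(x)=\frac12\langle x,x\rangle$. Throughout, $\A$ is an arrangement of $n\geq1$ linear hyperplanes in $V$, and $\Ch$ is its set of chambers. A flat is an intersection of hyperplanes of $\A$, possibly $V$ itself. For a flat $X$, let $\A_X$ consist of the hyperplanes containing $X$.

Choose the equation $\alpha_H$ of each $H\in\A$ to be positive on the base chamber $B$. For $C\in\Ch$ and $R\subseteq\A$, put
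$$N(C)=\{H\in\A \mid \alpha_H<0 \text{ on } C\},\qquad Q_R=\prod_{H\in R}\alpha_H,\qquad Q=Q_\A .$$
Thus $l(C)=|N(C)|$, and the sign of $Q_R$ on $C$ is $(-1)^{|N(C)\cap R|}$.

Let $D(\A)$ be the module of derivations $\theta$ of $S$ with $\theta(\alpha_H)\in\alpha_HS$ for all $H\in\A$. We view derivations as polynomial vector fields, graded by the degree of their coefficients. The arrangement is free with exponents $m_1,\dots,m_\ell$ if $D(\A)$ has a homogeneous basis $\theta_1,\dots,\theta_\ell$ of these degrees. We may and do take $\theta_1$ to be the Euler field $\theta_E$, so that $m_1=1$. Finally, $\chi(\A,t)$ is the characteristic polynomial, and $\chi_0(\A,t)=\chi(\A,t)/(t-1)$.

\section{Signed counts of chambers}

\begin{defn}
The {\bf signed count} of a subset $R\subseteq\A$ is
$$\sigma(R)=\sum_{C\in\Ch}(-1)^{|N(C)\cap R|}.$$
\end{defn}

Changing the base chamber changes $\sigma(R)$ at most by a sign. We have $\sigma(\emptyset)=P_\A(1)$ and $\sigma(\A)=P_\A(-1)$. If $|R|$ is odd, the terms for $C$ and $-C$ cancel, so $\sigma(R)=0$. If $|R|$ is even, these two terms are equal.

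\begin{thm}\label{thm1}
If $\A$ is free, then $P_\A(-1)=0$ for every base chamber.
\end{thm}

For a free arrangement, define integers $c_j$ by
$$\prod_{i=2}^{\ell}(1+t+\dots+t^{m_i})=\sum_{j}c_jt^j .$$
Since $\sum m_i=n$, this polynomial has degree $n-1$, and $c_j=c_{n-1-j}$.

\begin{thm}\label{thm2}
Let $\A$ be free, and let $R\subseteq\A$ have $2k$ elements. Then $|N(C)\cap R|$ is even for at least $2(c_0+\dots+c_{k-1})$ chambers $C$, and it is odd for at least that many. Equivalently,
\begin{equation}\label{bound}
|\sigma(R)|\ \leq\ 2\sum_{j=k}^{n-1-k}c_j .
\end{equation}
\end{thm}

The sum in \eqref{bound} has one central coefficient for each hyperplane outside $R$. It is empty when $R=\A$, so Theorem \ref{thm2} contains Theorem \ref{thm1} for even $n$. When $R=\emptyset$ the bound is an equality. The proofs are in Section \ref{main}.

For the arrangement of an ideal, the sets $N(C)$ are the subsets of Weyl type of \cite{ST}, and the nonzero $m_i$ are the ideal exponents. For the full Weyl arrangement, $\sigma(R)$ is the value at $t=-1$ of the sum $\sum_w t^{|N(w)\cap R|}$ in Macdonald's identity \cite{Mac}.

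\section{Some known results}

We use two standard facts about a free real arrangement; see Chapters 2 and 4 of \cite{OT}. The first is Saito's criterion, by which the basis can be scaled so that
\begin{equation}\label{saito}
\det(\theta_1,\dots,\theta_\ell)=Q .
\end{equation}
The second combines Terao's formula $\chi(\A,t)=\prod(t-m_i)$ with Zaslavsky's formula $|\Ch|=|\chi(\A,-1)|$:
\begin{equation}\label{count}
|\Ch|=\prod_{i=1}^{\ell}(m_i+1).
\end{equation}

We also need the Euler--Jacobi formula \cite[Chapter 5]{GH}.

\begin{prop}\label{EJ}
Let $f_1,\dots,f_\ell$ be polynomials on $\C^\ell$ of positive degrees $d_1,\dots,d_\ell$, whose leading forms have no common zero other than $0$. Suppose that their Jacobian determinant $J$ is nonzero on the set $Z$ of their common zeros. Then
$$\sum_{x\in Z}\frac{g(x)}{J(x)}=0$$
for every polynomial $g$ of degree less than $\sum(d_i-1)$.
\end{prop}

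The next lemma holds for any arrangement. We include the proof because the particular derivations are used later.

\begin{lem}\label{fields}
Let $X$ be a flat, and let $u=Q_{\A-\A_X}$.
\begin{enumerate}
\item[(i)] If $v\in X$, then $u\,\partial_v\in D(\A)$.
\item[(ii)] Let $V=X\oplus Y$, and regard the projection $\pi$ onto $Y$ as a linear vector field. Then $\theta=u\pi$ lies in $D(\A)$. It vanishes on $X$, and on $X$ the polynomial $\theta(Q)/Q$ equals $|\A_X|\,u$.
\end{enumerate}
\end{lem}

\begin{proof}
If $H\notin\A_X$, then $\alpha_H$ divides $u$. If $H\in\A_X$, then $\partial_v(\alpha_H)=0$ and $\pi(\alpha_H)=\alpha_H$. So both derivations lie in $D(\A)$. In the sum $\theta(Q)/Q=\sum_H\theta(\alpha_H)/\alpha_H$, each $H\in\A_X$ contributes $u$. Every other $H$ contributes $(u/\alpha_H)\,\pi(\alpha_H)$, which vanishes on $X$ because $\pi$ does.
\end{proof}

\section{The centers of the chambers}

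On the complement of $\A$, consider the function
$$F=\eta-\log|Q|.$$
Its Hessian at $x$ is the quadratic form
$$v\longmapsto\langle v,v\rangle+\sum_{H\in\A}\frac{\alpha_H(v)^2}{\alpha_H(x)^2},$$
which is positive definite. Moreover $F$ tends to $+\infty$ at the hyperplanes and at infinity. Since chambers are convex, $F$ has exactly one critical point in each chamber.

\begin{defn}
The {\bf center} $x_C$ of a chamber $C$ is the critical point of $F$ in $C$. We write $h_C>0$ for the determinant of the Hessian of $F$ at $x_C$.
\end{defn}

Since $F$ is even, $x_{-C}=-x_C$ and $h_{-C}=h_C$. Evaluation at the centers turns each polynomial into a function on $\Ch$. Let $\mathcal F_j\subseteq\R^\Ch$ be the space of functions obtained from polynomials of degree at most $j$.

For the rest of this section, $\A$ is free. Define
$$f_i=\theta_i(F)=\theta_i(\eta)-\frac{\theta_i(Q)}{Q},\qquad i=1,\dots,\ell.$$
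These are polynomials, and they vanish at every center. The first term is homogeneous of degree $m_i+1$, and the second has smaller degree.

\begin{lem}\label{leading}
The forms $\theta_1(\eta),\dots,\theta_\ell(\eta)$ have no common zero in $V\otimes\C$ other than $0$.
\end{lem}

\begin{proof}
This is well known; compare \cite{AHMMS}. Let $z$ be a common zero, so that $\theta(\eta)(z)=0$ for every $\theta\in D(\A)$. Let $X$ be the smallest flat with $z\in X\otimes\C$. In the notation of Lemma \ref{fields} we have $u(z)\neq0$, so part (i) gives $\langle v,z\rangle=0$ for all $v\in X$. The real and imaginary parts of $z$ thus lie in $X$ and are orthogonal to $X$. Hence $z=0$.
\end{proof}

\begin{prop}\label{ci}
The centers are all the complex zeros of $f_1,\dots,f_\ell$, and
$$\dim\mathcal F_j-\dim\mathcal F_{j-1}=c_j+c_{j-1}.$$
\end{prop}

\begin{proof}
By Lemma \ref{leading}, the forms $\theta_i(\eta)$ are a regular sequence. The quotient $T$ of $S$ by these forms therefore has Hilbert series
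$$\prod_{i=1}^{\ell}(1+t+\dots+t^{m_i})=(1+t)\sum_jc_jt^j.$$
Filter $M=S/(f_1,\dots,f_\ell)$ by degree. Then $T$ maps onto the associated graded ring of $M$. Also $M$ maps onto $\R^\Ch$, since the centers are distinct. By \eqref{count} we have $\dim T=|\Ch|$, so both maps are isomorphisms. This proves both assertions.
\end{proof}

The parity of a chamber enters through the next identity.

\begin{prop}\label{identity}
For every polynomial $g$ of degree less than $n$,
$$\sum_{C\in\Ch}\frac{g(x_C)}{Q(x_C)\,h_C}=0 .$$
\end{prop}

\begin{proof}
We have $f_i(x)=dF_x(\theta_i(x))$, and $dF$ vanishes at $x_C$. So the derivative of $f_i$ at $x_C$ in a direction $v$ is the Hessian of $F$ evaluated on the pair $(\theta_i(x_C),v)$. By \eqref{saito}, the Jacobian determinant of $f_1,\dots,f_\ell$ at $x_C$ is $Q(x_C)h_C$, which is nonzero. Now apply Proposition \ref{EJ}, using Lemma \ref{leading}, Proposition \ref{ci} and the equality $\sum m_i=n$.
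\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{main}

We prove a more general statement, which says that a form of small degree must often fail to have the sign of $Q$. For the coordinate hyperplanes the centers are the vertices of a cube, and the statement is a version of the theorem of Aspnes, Beigel, Furst and Rudich on approximating parity \cite{ABFR}.

\begin{prop}\label{vote}
Let $\A$ be free, let $0\leq 2k\leq n$, and let $g\in S$ be homogeneous of degree $n-2k$. Then $g(x_C)Q(x_C)\leq0$ for at least $2(c_0+\dots+c_{k-1})$ chambers $C$.
\end{prop}

\begin{proof}
Let $U_j$ be the space of functions $\phi\in\mathcal F_j$ satisfying $\phi(-C)=(-1)^j\phi(C)$, with $U_j=0$ for $j<0$. Splitting a polynomial into its even and odd parts gives $\mathcal F_j=U_j\oplus U_{j-1}$. By Proposition \ref{ci},
$$\dim U_j-\dim U_{j-2}=c_j+c_{j-1},$$
and so $\dim U_j=c_0+\dots+c_j$.

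Let $\Ch'$ be the set of chambers with $g(x_C)Q(x_C)\leq0$. Since $gQ$ has even degree, $\Ch'$ is a union of pairs $\{C,-C\}$. Suppose that there are fewer than $\dim U_{k-1}$ such pairs. Vanishing on one pair is one linear condition on $U_{k-1}$, so some nonzero $\phi\in U_{k-1}$ vanishes on $\Ch'$.

Represent $\phi$ by a polynomial $p$ of degree at most $k-1$. Then $p^2g$ has degree at most $n-2$, and Proposition \ref{identity} gives
$$\sum_{C\notin\Ch'}\phi(C)^2\,\frac{g(x_C)}{Q(x_C)\,h_C}=0.$$
Every fraction in this sum is positive. Thus $\phi$ vanishes outside $\Ch'$ too, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Proposition \ref{vote} to $g=Q_{\A-R}$ and to $-g$. The product $gQ=g^2Q_R$ is nonzero on $C$, with sign $(-1)^{|N(C)\cap R|}$. This proves the first assertion, which says that
$$|\sigma(R)|\leq|\Ch|-4(c_0+\dots+c_{k-1}).$$
Since $|\Ch|=2\sum_j c_j$ and $c_j=c_{n-1-j}$, this is \eqref{bound}.
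\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $n$ is odd, opposite chambers cancel. If $n$ is even, take $R=\A$ in Theorem \ref{thm2}.
\end{proof}

\section{Affine arrangements}

Assume that $\ell\geq2$. Fix $H_0\in\A$, and write $z=\alpha_{H_0}$. The other hyperplanes cut out an affine arrangement in $\{z=1\}$, whose cone is $\A$. Its signed count is
$$\sigma_{H_0}=\sum_{C\subseteq\{z>0\}}(-1)^{l(C)}.$$
For even $n$ this is $\frac12\sigma(\A)$. For odd $n$ it need not vanish, even if $\A$ is free.

The Ziegler restriction of $\A$ consists of the hyperplanes $K=H\cap H_0$ of $H_0$, for $H\neq H_0$, each with the number $\mu(K)$ of times that it occurs. It records the directions of the affine hyperplanes and forgets their positions. Let $D_\mu$ be the module of polynomial vector fields $\vartheta$ on $H_0$ such that $\alpha_K^{\mu(K)}$ divides $\vartheta(\alpha_K)$ for all $K$.

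Suppose that $\A$ is free. Subtracting multiples of $\theta_E$, we can arrange that $\theta_i(z)=0$ for $i\geq2$. Ziegler \cite{Z} proved that the restrictions of $\theta_2,\dots,\theta_\ell$ to $H_0$ then form a basis of $D_\mu$.

Fix orthonormal coordinates on $H_0$. Let $\vartheta_2,\dots,\vartheta_\ell$ be any basis of $D_\mu$, scaled so that its determinant is the restriction of $Q/z$ to $H_0$. Define
$$\Theta:H_0\longrightarrow\R^{\ell-1},\qquad \Theta(y)=\bigl(\langle\vartheta_2(y),y\rangle,\dots,\langle\vartheta_\ell(y),y\rangle\bigr).$$

\begin{thm}\label{thm3}
If $\A$ is free, then $\Theta$ vanishes only at the origin, and its local topological degree there is $\sigma_{H_0}$. In particular, two free arrangements with the same Ziegler restriction have the same value of $|\sigma_{H_0}|$.
\end{thm}

\begin{proof}
The first claim is proved like Lemma \ref{leading}, with each factor of $u$ raised to its multiplicity. Two scaled bases differ by a continuous map $H_0\to SL_{\ell-1}(\R)$. Such a map is homotopic to the constant map with value $1$, so the degree is independent of the basis. We may therefore take $\vartheta_i$ to be the restriction of $\theta_i$.

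Identify $\{z=1\}$ with $H_0$ by a translation. The fields $\theta_2,\dots,\theta_\ell$ are tangent to this affine space, and their determinant on it is $Q$. On this space put
$$G(y)=\tfrac12\langle y,y\rangle-\log|Q(y)|,\qquad g_i=\theta_i(G)\quad(i\geq2).$$
Each $g_i$ is a polynomial of degree at most $m_i+1$, and its part of degree $m_i+1$ is $\langle\vartheta_i(y),y\rangle$.

Off the hyperplanes, the real zeros of $g=(g_2,\dots,g_\ell)$ are the critical points of $G$. As before, there is one in each affine chamber, and the Jacobian of $g$ there has the sign of $Q$.

There are no real zeros on the hyperplanes. Indeed, let $x$ be a point of $\{z=1\}$ with $Q(x)=0$, and let $X$ be the smallest flat of $\A$ containing it. Since $X\not\subseteq H_0$, it has a complement $Y\subseteq H_0$. The derivation $\theta$ of Lemma \ref{fields}(ii) then kills $z$, so it is an $S$-linear combination of $\theta_2,\dots,\theta_\ell$. But $\theta(G)(x)=-|\A_X|\,u(x)\neq0$.

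Thus $\sigma_{H_0}$ is the degree of $g$ on a large sphere. For $0<s\leq1$, consider the map with components $s^{m_i+1}g_i(y/s)$. Its zeros are $s$ times the zeros of $g$, so they stay inside the sphere. It extends continuously to $s=0$, where it equals $\Theta$. Hence $g$ and $\Theta$ have the same degree.
\end{proof}

\section{Locally free arrangements}

In this section $\ell\geq2$, the flat $0$ is the intersection of all the hyperplanes, and $\A_X$ is free for every flat $X\neq0$. The last condition always holds when $\ell=3$.

By results of Musta\c{t}\u{a} and Schenck \cite{MS}, the module $D(\A)/S\theta_E$ defines a vector bundle $\mathcal E$ of rank $\ell-1$ on $\mathbb P(V\otimes\C)$, whose Chern polynomial is $t^{\ell-1}\chi_0(\A,1/t)$. In particular,
\begin{equation}\label{chern}
c_{\ell-1}(\mathcal E(r))=\chi_0(\A,r).
\end{equation}
The same module defines a real vector bundle $E$ on the unit sphere $\Sigma\subset V$. By the local form of Saito's criterion, the rule
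$$(\delta_2,\dots,\delta_\ell)\longmapsto\det(\theta_E,\delta_2,\dots,\delta_\ell)/Q$$
is a nowhere vanishing volume form on $E$. We use it to orient $E$.

The next theorem measures the failure of Theorem \ref{thm1}. Its first assertion is analogous to the known formula for the Euler class of the $b$-tangent bundle of a smooth hypersurface.

\begin{thm}\label{thm4}
The Euler number of $E$ is $P_\A(-1)$. Consequently:
\begin{enumerate}
\item[(i)] If $\ell$ is even, then $P_\A(-1)=0$.
\item[(ii)] If a homogeneous $\theta\in D(\A)$ of degree $r$ has finitely many zeros as a section of $\mathcal E(r)$, then $|P_\A(-1)|\leq2\chi_0(\A,r)$.
\end{enumerate}
\end{thm}

\begin{proof}
Tangential projection gives a bundle map $E\to T\Sigma$. It is an isomorphism off the hyperplanes, and there it preserves orientation exactly when $Q>0$.

The formula $\omega(\theta)=n\,\theta(\eta)-\theta(Q)/Q$ defines a section of $E^*$, since $\omega(\theta_E)=0$ on $\Sigma$. By Lemma \ref{fields}(ii), applied to the smallest flat containing a given point, $\omega$ has no zeros on the hyperplanes. Elsewhere it corresponds to the differential of $-\log|Q|$ on $\Sigma$.

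A point $x\in\Sigma$ is critical for this function exactly when $\sqrt n\,x$ is critical for $F$. So there is one critical point in each chamber $C$. It is a nondegenerate minimum, because $F$ and $-\log|Q|$ differ by a constant on each sphere about the origin. The index of $\omega$ there is therefore $(-1)^{l(C)}$. Since $E\cong E^*$ as oriented bundles, the first assertion follows.

An oriented bundle of odd rank has Euler number zero, which gives (i). In (ii), the zero scheme of $\theta$ has length $\chi_0(\A,r)$ by \eqref{chern}. Each of its real points gives two zeros on $\Sigma$, and the absolute value of a real index is at most the local length \cite{EL}.
\end{proof}

\section{Examples}

\begin{ex}
Theorem \ref{thm2} is sharp for all $n\geq2$ and all $k$. Take $n$ lines through the origin of a plane, so that $c_0=\dots=c_{n-1}=1$. Let $R$ consist of $k$ disjoint pairs of adjacent lines. Then $Q_R$ has one sign on the $2k$ sectors lying between paired lines, and the opposite sign on all other sectors.
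\end{ex}

In the remaining examples, $\A$ is the cone over a set of lines in the affine plane.

\begin{ex}
No other root of the product in \eqref{factor} can replace $-1$ in Theorem \ref{thm1}. Let $\zeta$ be a root of unity of order $d\geq3$, and take the lines $x=i$ and $y=i$ for $1\leq i\leq d-1$. The cone is supersolvable with exponents $1,d-1,d-1$, so the product vanishes at $\zeta$. Take $B$ to be the square $1<x,y<2$, and put $p(t)=t+(1+t+\dots+t^{d-2})$. Then
$$P_\A(t)=p(t)^2+t^{2d-1}p(1/t)^2 .$$
Since $p(\zeta)=\zeta-\zeta^{-1}$, we get $P_\A(\zeta)=(\zeta-\zeta^{-1})^2(1+\zeta^{-1})\neq0$.
\end{ex}

\begin{ex}
Theorem \ref{thm1} does not follow from the factorization of $\chi$. Take the nine lines
$$x=1,\ \dots,\ x=6,\qquad y=0,\qquad y=1,\qquad y=x-\tfrac32 .$$
They meet in $20$ double points, so $\chi(\A,t)=(t-1)(t-4)(t-5)$. Five of the seven vertical strips contain four chambers of alternating signs. The strips $1<x<2$ and $2<x<3$ each contain a fifth chamber, lying above one and two of the nonvertical lines respectively. These two extra chambers have the same parity. Since $n=10$ is even, $|P_\A(-1)|=4$.

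If the line $x=2$ is replaced by $x=7$, the two extra chambers lie in one strip and have opposite parity. Then $P_\A(-1)=0$, although neither the intersection lattice nor the Ziegler restriction at infinity has changed. So the odd-even invariant is not determined by the lattice, and freeness is needed in Theorem \ref{thm3}.
\end{ex}

\begin{ex}
The identity \eqref{factor} does not imply freeness. We use an arrangement of the kind by which Stanley showed that the factorization of $\chi$ does not imply freeness \cite[Chapter 4]{OT}. Take the lines
$$x=1,\ \dots,\ x=4,\qquad y=0,\qquad y=x-\tfrac52,$$
and let $B$ be the lowest chamber in $x<1$. The affine chambers are counted by
$$(1+t+\dots+t^4)(1+t+t^2)+t^3=(1+t+t^2+t^3)^2 .$$
Thus \eqref{factor} holds with the numbers $1,3,3$, and these are also the roots of $\chi$. If $\A$ were free, every element of $D(\A)$ of degree $2$ would be a multiple of $\theta_E$. But $y(y-x+\frac52z)\,\partial_y$ is not. Together with Terao's example, this shows that neither of the two properties compared in \cite{ST} implies the other.
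\end{ex}

\section{Speculation}

Join two chambers when they share a wall. The resulting graph has a Hamiltonian cycle for reflection arrangements \cite{CSW} and for supersolvable arrangements \cite{BCMMM, KSSW} of rank at least two. Theorem \ref{thm1} removes the parity obstruction for all free arrangements. Does the graph of a free arrangement always have a perfect matching, or even a Hamiltonian cycle?

One can also ask for a combinatorial proof of \eqref{bound} for inductively free arrangements. The statement makes sense for oriented matroids built by the corresponding addition steps, whereas our proof needs a realization in order to define the centers. If it failed for such an oriented matroid, \eqref{bound} would be an obstruction to realizability.

\end{document}
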